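\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dg}{\,\mathrm{d}g}

\begin{document}

\title{Minimum Memory of Approximate Sufficient Statistics for Arbitrary Families of Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ copies of an unknown state from a known family of $d$-dimensional quantum states must be stored and later reproduced, jointly, within trace distance $\eps$. The minimum memory has so far been found only for special families, such as unitary orbits and coordinate families with nondegenerate spectra. We determine it for every family. Up to an additive term that depends on neither $n$ nor the family, the minimum code length is the logarithm of the packing number of the family at Bures distance $n^{-1/2}$. This holds for every $\eps\in(0,1)$, whether or not the encoder knows the state. We also determine how much of the memory must be quantum. For the family of all states, $\frac{d(d-1)}{2}\log\frac1\eps+O(d^2\log d)$ qubits suffice for every $n$. For large $n$, the coefficient of $\log\frac1\eps$ and the order of the second term are both optimal. The codes quantize a purified estimate at the scale of its fluctuations and use a covariant measurement of bounded rank. The converses rest on a count of distinguishable states and on the return probability of a random walk on a flag manifold.
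\end{abstract}

\section{Introduction}

A quantum channel $\cE$ is \emph{sufficient} for a family of states if another channel $\cD$ reverses it on that family~\cite{Petz,KI}. We are interested in the case where the data are $n$ copies of an unknown state $\rho$ from a known set $\Theta$ of states on $\C^d$. Sufficiency then means that
\begin{equation}
\cD\circ\cE(\rho^{\otimes n})=\rho^{\otimes n},\qquad\forall\,\rho\in\Theta. \label{eq:exact}
\end{equation}
The output of $\cE$ plays the role of a sufficient statistic. In general it has a classical part and a quantum part.

For example, let $\Theta$ consist of all states. Schur--Weyl duality gives a sufficient statistic made of a Young diagram and a state in the corresponding representation of the unitary group. The diagram occupies $(d-1)\log n+O(1)$ bits, and the state occupies $\frac{d(d-1)}2\log n+O(1)$ qubits. It is natural to ask what can be saved when \eqref{eq:exact} need only hold approximately.

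For regular classical families, Hayashi and Tan~\cite{HT} showed that each parameter costs $\frac12\log n$ bits. Their encoder records only the cell of diameter about $n^{-1/2}$ that contains an estimate of the parameter, and their decoder regenerates the data from this cell. Their strong converse observes that a memory with $M$ values can serve only $O(M)$ mutually distinguishable distributions.

We use this idea to answer two questions about quantum states. First, what is the minimum total memory for an \emph{arbitrary} family? Such a family may be curved or singular, and its members may have colliding or vanishing eigenvalues. Second, how many qubits are needed when classical bits are free? The second question has no classical counterpart. It arises because locating $\rho$ disturbs the copies that are to be stored.

\subsection{Related Work}

Compression of identically prepared states was studied for pure qubits by Plesch and Bu\v zek~\cite{PB}, and for mixed states by Yang, Chiribella and Ebler~\cite{YCE}. Yang, Chiribella and Hayashi~\cite{YCH} found the optimal rates for qubits.

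The closest work to ours is that of Yang, Bai, Chiribella and Hayashi~\cite{YBCH}, who formulated the problem for general parametric families. They solved it at first order for states of full rank and nondegenerate spectrum, assuming that each coordinate of a specified parametrization is either free or fixed. With $f_{\rm c}$ free eigenvalue coordinates and $f_{\rm q}$ free eigenbasis coordinates, their code uses $[(\frac12+\delta)f_{\rm c}+\frac12f_{\rm q}]\log n$ bits and $f_{\rm q}\delta\log n$ qubits. Its error is $O(n^{-\delta/2})$ plus the error of quantum local asymptotic normality. They proved a weak converse for the total memory. They also proved that a purely classical memory fails for noncommuting families, but did not determine the number of qubits required.

Recently, Hayden, Maloney, Wang and Yang~\cite{HMWY,HMWY2} treated states with known spectrum and unknown eigenbasis. For vanishing error they obtained the total memory, including its additive constant. For these families their result on the total memory is finer than ours. Their cost counts classical and quantum registers together.

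The quantum part of the memory is related to partially entanglement breaking channels~\cite{CK}. Namiki~\cite{Namiki} bounded the fidelity with which such channels transmit coherent states of one oscillator. Our converse for the number of qubits is a benchmark of this kind for many copies of a mixed state.

\subsection{Main Contributions and Techniques}

Our first contribution is a formula for the total memory of every family, accurate to $O(1)$ at each fixed error. It includes a strong converse, and it shows that telling the encoder the state saves only $O(1)$ bits. The code keeps the quantized estimate of~\cite{HT}, and follows~\cite{YBCH} in measuring a fraction of the copies, truncating the rest, and amplifying at the decoder. We carry out these steps after the random purification channel of Tang, Wright and Zhandry~\cite{TWZ}, much as~\cite{PSTW} does for tomography. We then align the purifying system with the stored estimate. This removes all assumptions on the spectrum and on the shape of the family.

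Our second contribution concerns the quantum memory. For states of rank at most $r$, put $m=r(2d-r-1)/2$. We show that $m\log\frac1\eps+O(m\log d)$ qubits always suffice. We also show that the coefficient $m$ is optimal as soon as the family contains an open piece of one generic unitary orbit. For the full family, the leading term is one quarter of the number of qubits used in~\cite{YBCH} for error $n^{-\delta/2}$.

The purified code does not attain this coefficient, so we introduce a different measurement. Its Kraus operators are rotated triangular windows around a highest weight vector. An integration by parts on the unitary group bounds its disturbance uniformly over all representations and all spectra. To our knowledge, this bound and the matching converse are new.

Section~\ref{sec:setup} defines the codes, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:conn} relates it to exact sufficiency, collects the tools, and gives examples. The direct and converse parts are proved in Sections~\ref{sec:direct} and~\ref{sec:conv}. Section~\ref{sec:disc} lists what remains open.

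\section{Problem Formulation}\label{sec:setup}

Fix $d\ge2$ and $1\le r\le d$. Let $\cS_r$ be the set of states on $\C^d$ of rank at most $r$. A \emph{family} is a nonempty set $\Theta\subset\cS_r$, known to the encoder and the decoder. Throughout,
\begin{equation}
D:=dr,\qquad \cR:=\{(i,j):1\le i<j\le d,\ i\le r\},\qquad m:=|\cR|=\frac{r(2d-r-1)}2 .
\end{equation}
The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. The Haar probability measure on $\mathrm U(d)$ is $\mathrm dg$, and $\log$ has base $2$.

\subsection{Definitions of Codes}

A \emph{$(c,q)$-memory} consists of a classical register with $c$ values and a quantum register of dimension $q$. Its \emph{size} is $cq$. Following~\cite{HT}, we distinguish two kinds of codes.

\begin{definition}[Blind code]
A blind code consists of a channel $\cE$ from $(\C^d)^{\otimes n}$ to a $(c,q)$-memory and a channel $\cD$ from that memory to $(\C^d)^{\otimes n}$. The stored state is $\omega_\rho=\cE(\rho^{\otimes n})$.
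\end{definition}

\begin{definition}[Visible code]
A visible code consists of an arbitrary map $\rho\mapsto\omega_\rho$ from $\Theta$ to the states of a $(c,q)$-memory, and a channel $\cD$ as above.
\end{definition}

\subsection{Error Criterion}

Let $T(\rho,\sigma):=\frac12\|\rho-\sigma\|_1$. The error of a code is
\begin{equation}
\sup_{\rho\in\Theta}T\big(\cD(\omega_\rho),\rho^{\otimes n}\big).
\end{equation}
Thus all $n$ copies must be reproduced jointly, for every member of the family.

\subsection{Definitions of Minimum Memory Sizes and Properties}

\begin{definition}
Let $M_{\rm b}(n,\eps)$ and $M_{\rm v}(n,\eps)$ be the least sizes $cq$ of blind and visible codes with error at most $\eps$. Let $Q(n,\eps)$ be the least $q$ among blind codes with error at most $\eps$, where $c$ may be any finite number.
\end{definition}

Every blind code is a visible code, so $M_{\rm v}\le M_{\rm b}$. We define $Q$ only for blind codes because a visible encoder can describe $\rho$ classically.

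We measure the size of $\Theta$ with the \emph{Bures metric}
\begin{equation}
b(\rho,\sigma):=\min\{\|u-v\|:\ u,v\in\C^d\otimes\C^r\text{ purify }\rho\text{ and }\sigma\text{, respectively}\}.
\end{equation}
Two purifications of the same state differ by $I\otimes W$ with $W\in\mathrm U(r)$. Hence either vector may be fixed in this minimum. Let $P_n$ be the largest number of points of $\Theta$ whose pairwise Bures distances exceed $n^{-1/2}$.

We shall use the following property. If $\mathcal A\subset\cS_r$ has pairwise distances exceeding $s$ and lies within distance $Rs$ of a point of $\cS_r$, then
\begin{equation}
|\mathcal A|\le(1+2R)^{2D}. \label{eq:vol}
\end{equation}
To see this, fix a purification of the center and lift each point of $\mathcal A$ to a purification within $Rs$ of it. The Euclidean balls of radius $s/2$ around the lifts are disjoint. Comparing volumes in $\mathbb R^{2D}$ gives \eqref{eq:vol}.

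\section{Assumptions and Main Results}\label{sec:main}

No assumption on $\Theta$ is needed for the total memory or for the upper bound on $Q$. In particular, $r=d$ is always allowed. A lower bound on $Q$ does need an assumption, since commuting families have $Q=1$. We use the following one.
\begin{enumerate}
\item[(O)] \emph{(Unknown Eigenbasis)} There is a spectrum $p_1>\dots>p_r>0$, with $p_i=0$ for $i>r$, such that $\Theta$ contains a nonempty relatively open subset of the orbit $\{g\,\mathrm{diag}(p)\,g^\dagger:g\in\mathrm U(d)\}$.
\end{enumerate}
For such a spectrum, define
\begin{equation}
\gamma:=\max_{(i,j)\in\cR}\frac{p_j}{p_i},\qquad
\kappa:=(1-\gamma)\prod_{(i,j)\in\cR}\Big(1-\frac{p_j}{p_i}\Big)\in(0,1].
\end{equation}

\begin{theorem}\label{thm:main}
For every family $\Theta\subset\cS_r$, every $n\ge1$ and every $\eps\in(0,1)$, the total memory satisfies
\begin{equation}
\Big(\frac{1-\eps}{81D}\Big)^{D+1}P_n\le M_{\rm v}(n,\eps)\le M_{\rm b}(n,\eps)\le\Big(\frac{280D^2}{\eps^3}\Big)^{D}P_n, \label{eq:total}
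\end{equation}
and the quantum memory satisfies
\begin{equation}
Q(n,\eps)\le\Big(\frac{2d^4m}{\eps}\Big)^m. \label{eq:qup}
\end{equation}
Moreover, for an absolute constant $C$, a single blind code with error at most $\eps$ has
\begin{equation}
q\le\Big(\frac{20d^4m}{\eps}\Big)^m\quad\text{and}\quad cq\le\Big(\frac D\eps\Big)^{CD}P_n. \label{eq:joint}
\end{equation}
Assuming (O), for $0<\eps\le\kappa/2$,
\begin{equation}
\liminf_{n\to\infty}Q(n,\eps)\ge\frac18\Big(\frac{\kappa m}{4\eps}\Big)^m. \label{eq:qlow}
\end{equation}
If $\Theta=\cS_r$, this last statement holds with $\kappa=1$.
\end{theorem}

By \eqref{eq:total}, the blind and visible rates $\limsup_n\log M(n,\eps)/\log n$ both equal half the upper box dimension of $(\Theta,b)$, for every $\eps\in(0,1)$. The same rate is attained with vanishing error, for instance with $\eps=1/\log n$.

By \eqref{eq:qup} and \eqref{eq:qlow}, the number of qubits needed under (O) for large $n$ is $m\log\frac1\eps+O(1)$ as $\eps\to0$. For the family of all states and $\eps\le1/100$, it lies between two absolute constant multiples of $d^2\log(d/\eps)$.

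\section{Connection to Sufficient Statistics and Representation Theory}\label{sec:conn}

\subsection{Review of the Exact Sufficient Statistic}

Schur--Weyl duality~\cite{GW} gives
\begin{equation}
(\C^d)^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes W_\lambda,\qquad
\rho^{\otimes n}=\bigoplus_\lambda\pi_\lambda(\rho)\otimes I .
\end{equation}
Here $\lambda$ runs over Young diagrams with $n$ boxes and at most $d$ rows. The space $V_\lambda$ carries the irreducible polynomial representation $\pi_\lambda$ with highest weight $\lambda$, and we write $d_\lambda=\dim V_\lambda$. Set
\begin{equation}
w_\lambda(\rho):=\dim W_\lambda\cdot\tr\pi_\lambda(\rho),\qquad
\sigma_\lambda(\rho):=\frac{\pi_\lambda(\rho)}{\tr\pi_\lambda(\rho)}\quad\text{if }\pi_\lambda(\rho)\ne0.
\end{equation}
Measuring $\lambda$ and discarding $W_\lambda$ produces the state $\bigoplus_\lambda w_\lambda(\rho)\sigma_\lambda(\rho)$. Appending a maximally mixed state on $W_\lambda$ reverses this operation. This is the exact sufficient statistic mentioned in the introduction.

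If $\rho\in\cS_r$, only diagrams with at most $r$ rows occur. For fixed $\rho$, the vector $\lambda/n$ converges in probability under $w_\lambda(\rho)$ to the ordered spectrum of $\rho$~\cite{KW}.

\subsection{Classical vs.\ Quantum Memory}

Call a channel \emph{$q$-limited} if it has a Kraus representation, as a sum or an integral, in which every operator has rank at most $q$. This property is preserved under composition with any channel on either side. The following description is standard (cf.~\cite{CK}).

\begin{lemma}\label{lem:kraus}
A channel that factors through a $(c,q)$-memory is $q$-limited. Conversely, a $q$-limited channel from dimension $d_1$ to dimension $d_2$ factors through a $(c,q)$-memory with $c\le(d_1d_2)^2$.
\end{lemma}

\begin{proof}
For the first claim, fix a value of the classical register. A Kraus operator of the decoder times one of the encoder then factors through $\C^q$.

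For the second claim, consider the Choi operators of the maps $A\mapsto KAK^\dagger$ with $\operatorname{rank}K\le q$ and $\|K\|_2=1$. They form a compact set of trace-one operators in a real space of dimension $(d_1d_2)^2$. By Carath\'eodory's theorem, at most $(d_1d_2)^2$ Kraus operators $K_y$ of rank at most $q$ suffice. The encoder applies the instrument $\{|K_y|\}$, records $y$, and embeds the support of $|K_y|$ in $\C^q$. The decoder undoes the embedding and applies the isometry in the polar decomposition of $K_y$.
\end{proof}

\subsection{Background on Purification and Weights}

We use three known channels. Let $s_\ell:=\dim\Sym^\ell(\C^D)=\binom{\ell+D-1}{\ell}$.

\emph{Random purification}~\cite{TWZ,GML}. There is a channel, independent of $\rho\in\cS_r$, that maps $\rho^{\otimes n}$ to the average of $|\psi\rangle\langle\psi|^{\otimes n}$ over a Haar-random purification $\psi\in\C^d\otimes\C^r$ of $\rho$.

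\emph{Estimation}~\cite{Hayashi98}. Measure $\psi^{\otimes\ell}$ with the POVM $s_\ell|u\rangle\langle u|^{\otimes\ell}\mathrm du$, where $\mathrm du$ is the uniform probability measure on the unit sphere. Then $\E|\langle u|\psi\rangle|^2=s_\ell/s_{\ell+1}=(\ell+1)/(\ell+D)$. Hence $\xi:=\min_\theta\|u-e^{i\theta}\psi\|$ and the marginal $\rho_u$ of $u$ on $\C^d$ satisfy
\begin{equation}
b(\rho_u,\rho)\le\xi,\qquad \E\,\xi^2\le\frac{2(D-1)}{\ell+D}\le\frac{2D}{\ell+1}. \label{eq:est}
\end{equation}
This includes the case $\ell=0$.

\emph{Cloning}~\cite{Werner}. Werner's unitarily covariant channel maps $\psi^{\otimes(n-\ell)}$ to a state whose diagonal entry at $\psi^{\otimes n}$ is $s_{n-\ell}/s_n$. By covariance, $\psi^{\otimes n}$ is an eigenvector of this state. The trace distance between the two is therefore
\begin{equation}
1-\frac{s_{n-\ell}}{s_n}=1-\prod_{j=1}^{D-1}\Big(1-\frac{\ell}{n+j}\Big)\le\frac{D\ell}n. \label{eq:clone}
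\end{equation}

We also need a description of the weights of $V_\lambda$. It comes from the Poincar\'e--Birkhoff--Witt (PBW) degeneration; a much finer version is given in~\cite{FFL}. Let $E_{ij}$ be the matrix units and $e_i$ the standard basis vectors. Let $J$ be the complex-linear Lie algebra representation associated with $\pi_\lambda$.

\begin{lemma}\label{lem:weights}
Suppose that $\lambda$ has at most $r$ rows. There is a finite set $S\subset\mathbb Z_{\ge0}^{\cR}$, containing $0$ and closed under decreasing coordinates, such that the weights of $V_\lambda$, with multiplicity, are
\begin{equation}
\lambda-\sum_{(i,j)\in\cR}x_{ij}(e_i-e_j),\qquad x\in S.
\end{equation}
Consequently, for every function $G\ge0$ and every $\alpha\in\cR$ with coordinate vector $1_\alpha$,
\begin{equation}
\sum_{x\in S}x_\alpha G(x)\le\sum_{x\in S}\sum_{l\ge1}G(x+l1_\alpha). \label{eq:down}
\end{equation}
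\end{lemma}

\begin{proof}
Filter $V_\lambda$ by the number of lowering operators $J(E_{ji})$, $i<j$, applied to the highest weight vector. By the PBW theorem, the associated graded space is a quotient of the polynomial ring with one variable for each such operator. It has the same weights as $V_\lambda$.

Fix a monomial order. The monomials outside the initial ideal form a basis of the quotient, and this basis is closed under taking divisors. A variable with $i>r$ lies in the ideal: in that case $\lambda_i=\lambda_j$, so $J(E_{ji})$ annihilates the highest weight vector. Take $S$ to be the set of exponents of the basis monomials.

For \eqref{eq:down}, note that each $x\in S$ has exactly $x_\alpha$ representations $x=x'+l1_\alpha$ with $x'\in S$ and $l\ge1$.
\end{proof}

\subsection{Examples}

The Araki--Yamagami inequality $\||A|-|B|\|_2\le\sqrt2\|A-B\|_2$~\cite{AY} implies
\begin{equation}
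b(\rho,\sigma)\le\|\sqrt\rho-\sqrt\sigma\|_2\le\sqrt2\,b(\rho,\sigma).
\end{equation}
Thus $P_n$ is comparable to a Euclidean packing number of $\{\sqrt\rho:\rho\in\Theta\}$.

Suppose that $\Theta$ is semialgebraic of dimension $f$. Then so is its set of square roots, whose packing numbers at distance $s$ are therefore of order $s^{-f}$~\cite{YC}. Theorem~\ref{thm:main} gives the code length $\frac f2\log n+O(1)$, regardless of singularities. This covers separable states, states with prescribed marginals, and $\cS_r$ itself, for which $f=2dr-r^2-1$.

For other families, counting parameters is not enough. The countable family $\{\mathrm{diag}(1-1/j,1/j):j\ge1\}$ has Bures box dimension $2/3$, and hence rate $1/3$.

\section{Proofs of Direct Parts of Theorem~\ref{thm:main}}\label{sec:direct}

We first construct a code with small total memory. We then construct a second code with small quantum memory. Finally, we combine the two.

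\subsection{Direct Part for the Total Memory}

Fix a set $\mathcal N\subset\Theta$ of $P_n$ points whose pairwise distances exceed $n^{-1/2}$. By maximality, every point of $\Theta$ is within $n^{-1/2}$ of $\mathcal N$.

\begin{lemma}\label{lem:total}
For $\eta\in(0,1)$, there is a blind code with error at most $2\eta$, classical label $y\in\mathcal N$, and quantum dimension $q_1\le(35D^2/\eta^3)^D$. For every $\rho\in\Theta$, its label satisfies
\begin{equation}
n\,\E\,b(\rho,y)^2\le B:=17D^2/\eta. \label{eq:label}
\end{equation}
\end{lemma}

The choice $\eta=\eps/2$ gives the upper bound in \eqref{eq:total}.

\begin{proof}
Let $\ell=\lfloor\eta n/D\rfloor$ and $L=\lceil2B/\eta^2\rceil\le35D^2/\eta^3$. Fix a purification $v_y$ of each $y\in\mathcal N$. Let $\Pi_y$ project onto the subspace of $\Sym^{n-\ell}(\C^D)$ in which fewer than $L$ particles are orthogonal to $v_y$. Counting occupation numbers gives $\operatorname{rank}\Pi_y\le L^{D-1}$.

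The encoder first applies the random purification channel. By convexity, it suffices to analyze the remaining steps on $\psi^{\otimes n}$ for a fixed purification $\psi$ of $\rho$.
\begin{enumerate}
\item It measures $\ell$ copies and obtains $u$ as in \eqref{eq:est}.
\item It chooses a point $y\in\mathcal N$ nearest to $\rho_u$, and $W\in\mathrm U(r)$ with $\|(I\otimes W)u-v_y\|=b(\rho_u,y)$. Both are chosen measurably in $u$.
\item It applies $I\otimes W$ to each remaining copy. These copies are now in the state $\psi'=(I\otimes W)\psi$, which also purifies $\rho$.
\item It measures $\{\Pi_y,I-\Pi_y\}$. On the second outcome, it prepares a fixed state in the range of $\Pi_y$. It stores $y$ and the resulting state.
\end{enumerate}
The decoder embeds the stored state in $\Sym^{n-\ell}(\C^D)$, clones it to $n$ copies, and discards the purifying systems.

Since $\rho$ is within $n^{-1/2}$ of $\mathcal N$, we have $b(\rho_u,y)\le\xi+n^{-1/2}$. It follows that
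\begin{equation}
b(\rho,y)\le\min_\theta\|e^{i\theta}\psi'-v_y\|\le2\xi+n^{-1/2}.
\end{equation}
By \eqref{eq:est} and $\ell+1>\eta n/D$,
\begin{equation}
n\,\E(2\xi+n^{-1/2})^2\le8n\,\E\,\xi^2+2\le16D^2/\eta+2\le B .
\end{equation}
This proves \eqref{eq:label}.

Given $u$, the number of particles orthogonal to $v_y$ has mean
\[
(n-\ell)\big(1-|\langle v_y|\psi'\rangle|^2\big)\le n(2\xi+n^{-1/2})^2 .
\]
By Markov's inequality, the conditional probability $\zeta$ of the second outcome in Step 4 satisfies $\E\zeta\le B/L$. The state after Step 4 has diagonal entry at least $(1-\zeta)^2$ at $\psi'^{\otimes(n-\ell)}$. Its trace distance from this pure state is thus at most $\sqrt{2\zeta}$, and $\E\sqrt{2\zeta}\le\sqrt{2B/L}\le\eta$. Cloning adds at most $\eta$, by \eqref{eq:clone}. Discarding the purifying systems maps $\psi'^{\otimes n}$ to $\rho^{\otimes n}$, which completes the proof.
\end{proof}

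\subsection{Direct Part for the Quantum Memory}

We now work in a single representation $V_\lambda$. The next bound is independent of $\lambda$ and of the spectrum of $\rho$.

\begin{lemma}\label{lem:window}
Suppose that $\lambda$ has at most $r$ rows, and let $L\ge1$ be an integer. There is a $\binom{L-1+m}{m}$-limited channel $\Phi$ on $V_\lambda$ such that
\begin{equation}
T\big(\Phi(\sigma_\lambda(\rho)),\sigma_\lambda(\rho)\big)\le\frac{d^4m^2}{2L} \label{eq:window}
\end{equation}
for every state $\rho$ with $\pi_\lambda(\rho)\ne0$.
\end{lemma}

To deduce \eqref{eq:qup}, measure $\lambda$, discard $W_\lambda$, apply $\Phi$ with $L=\lceil d^4m^2/(2\eps)\rceil$, and restore $W_\lambda$. If $\lambda$ has more than $r$ rows, output a fixed state. This channel has error at most $\eps$ on $\cS_r$, and the ranks of its Kraus operators are at most
\begin{equation}
\binom{L-1+m}m\le\Big(e\Big(\frac{d^4m}{2\eps}+1\Big)\Big)^m\le\Big(\frac{2d^4m}\eps\Big)^m .
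\end{equation}
Lemma~\ref{lem:kraus} turns it into a code.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
\emph{Step 1: The channel.} Define the commuting \emph{depth} operators
\begin{equation}
N_k:=(\lambda_1+\dots+\lambda_k)I-J(E_{11}+\dots+E_{kk})\quad(1\le k<d),\qquad N:=\sum_kN_k .
\end{equation}
The joint eigenspaces of the $N_k$ are the weight spaces. On the weight indexed by $x\in S$, the eigenvalues are the nonnegative integers
\begin{equation}
N_k(x)=\sum_{i\le k<j}x_{ij},\qquad N(x)=\sum_{(i,j)\in\cR}(j-i)x_{ij}.
\end{equation}
Put $F(t):=(L-t)_+$, $f:=F(N)$ and $a:=d_\lambda/\tr f^2$. For an operator $A$ on $V_\lambda$, write $A_g:=\pi_\lambda(g)A\pi_\lambda(g)^\dagger$. Define
\begin{equation}
\Phi(A):=a\int f_gAf_g\dg .
\end{equation}
Schur's lemma gives $a\int f_g^2\dg=I$. Thus $\Phi$ is a unital channel. It is covariant, and it is self-adjoint for the Hilbert--Schmidt inner product. The rank of $f$ is at most the number of $x\in\mathbb Z_{\ge0}^\cR$ with $\sum_\alpha x_\alpha<L$, which is $\binom{L-1+m}m$.

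For $\alpha=(i,j)$ and $h=j-i$, inequality \eqref{eq:down} gives
\begin{equation}
h\sum_{x\in S}x_\alpha F(N(x))\le h\sum_{x\in S}\sum_{l\ge1}\big(F(N(x))-lh\big)_+\le\frac12\tr f^2 .
\end{equation}
Summing over $\alpha$ yields $\tr Nf\le\frac m2\tr f^2$. Since $Lf=f^2+Nf$, we obtain
\begin{equation}
\frac{\tr f}{\tr f^2}\le\frac{m+2}{2L}. \label{eq:ratio}
\end{equation}

\emph{Step 2: The depths are almost conserved.} We claim that
\begin{equation}
\|\Phi(N_k)-N_k\|\le\delta:=\frac{d^3(m+2)}{12L},\qquad1\le k<d. \label{eq:conserve}
\end{equation}
Let $X=E_{11}+\dots+E_{kk}$. For a $d\times d$ matrix $Z$ and an operator $A$ on $V_\lambda$, set
\begin{equation}
\mathcal I(Z,A):=\int\tr(g^\dagger XgZ)\,A_g\dg .
\end{equation}
Replace $g$ by $ge^{tY}$ with $Y$ anti-Hermitian, and differentiate at $t=0$. Invariance of the Haar measure gives
\begin{equation}
\mathcal I([Y,Z],A)+\mathcal I(Z,[J(Y),A])=0. \label{eq:parts}
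\end{equation}
By complex linearity, this holds for every matrix $Y$.

We now expand $g^\dagger Xg$ in matrix units. The diagonal units do not contribute below, because $J(E_{ii})$ commutes with $f$. We find
\begin{equation}
J(X)-\Phi(J(X))=\frac a2\int[f_g,[f_g,J(X)]]\dg
=\frac a2\sum_{i\ne j}\mathcal I\big(E_{ji},[f,[f,J(E_{ij})]]\big). \label{eq:double}
\end{equation}
To apply \eqref{eq:parts}, we write each double commutator as a single commutator. For $h\ge1$, let
\begin{equation}
\phi_h(t):=\sum_{l\ge0}\big(F(t+lh)-F(t+(l+1)h)\big)^2 .
\end{equation}
Each difference lies in $[0,h]$, and the differences sum to $F(t)$. Therefore
\begin{equation}
0\le\phi_h\le hF,\qquad \phi_h(t)-\phi_h(t+h)=(F(t)-F(t+h))^2 .
\end{equation}
For $i<j$ and $h=j-i$, the operator $J(E_{ij})$ lowers $N$ by $h$, and $J(E_{ji})$ raises it by $h$. Hence
\begin{equation}
[f,[f,J(E_{ij})]]=-[J(E_{ij}),\phi_h(N)],\qquad
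[f,[f,J(E_{ji})]]=[J(E_{ji}),\phi_h(N)].
\end{equation}
By \eqref{eq:parts}, the terms $(i,j)$ and $(j,i)$ of the sum in \eqref{eq:double} both equal $\mathcal I(E_{ii}-E_{jj},\phi_h(N))$. Thus
\begin{equation}
J(X)-\Phi(J(X))=a\sum_{i<j}\int\big[(g^\dagger Xg)_{ii}-(g^\dagger Xg)_{jj}\big]\,\phi_{j-i}(N)_g\dg .
\end{equation}
The scalar factor lies in $[-1,1]$, and $\phi_{j-i}(N)\ge0$. By Schur's lemma, the norm of the right-hand side is at most
\begin{equation}
\sum_{i<j}\frac{\tr\phi_{j-i}(N)}{\tr f^2}\le\frac{d^3-d}6\cdot\frac{\tr f}{\tr f^2}.
\end{equation}
Together with \eqref{eq:ratio}, this proves \eqref{eq:conserve}.

\emph{Step 3: The mean energy is bounded.} By covariance and continuity, it suffices to prove \eqref{eq:window} for $\rho=\mathrm{diag}(p)$ with $p_1\ge\dots\ge p_d>0$. Put $\beta_k=\ln(p_k/p_{k+1})\ge0$. Then
\begin{equation}
\sigma:=\sigma_\lambda(\rho)=\frac{e^{-H}}{\tr e^{-H}},\qquad H:=\sum_k\beta_kN_k .
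\end{equation}
The eigenvalue of $H$ indexed by $x$ is $H(x)=\sum_\alpha\omega_\alpha x_\alpha$, where $\omega_{ij}=\ln(p_i/p_j)$. Applying \eqref{eq:down} with $G(x)=e^{-H(x)}$ gives
\begin{equation}
\tr\sigma H\le\sum_{\alpha:\,\omega_\alpha>0}\frac{\omega_\alpha}{e^{\omega_\alpha}-1}\le m. \label{eq:energy}
\end{equation}

\emph{Step 4: The error.} Let $v$ be a unit weight vector, with $N_kv=\nu_kv$ and energy $H_v=\sum_k\beta_k\nu_k$. Measure all the $N_k$ in the state $\Phi(|v\rangle\langle v|)$, and write the outcomes as $\nu_k+\Delta_k$. Self-adjointness of $\Phi$ and \eqref{eq:conserve} give
\begin{equation}
|\E\Delta_k|\le\delta,\qquad
\langle v|\Phi(\sigma)|v\rangle=\langle v|\sigma|v\rangle\;\E\,e^{-\sum_k\beta_k\Delta_k}. \label{eq:diag}
\end{equation}
The $\beta_k$ may be arbitrarily large, so we treat the indices with $\nu_k=0$ separately. For these indices, $\Delta_k$ is a nonnegative integer. The event $\mathcal B$ that one of these $\Delta_k$ is nonzero therefore has probability at most $(d-1)\delta$.

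The remaining sum $U:=\sum_{k:\nu_k\ge1}\beta_k\Delta_k$ satisfies $U\ge-H_v$ and $\E U\le\delta H_v$. Consequently,
\begin{align}
\E\,e^{-\sum_k\beta_k\Delta_k}&\ge\E\big[(1-U)\mathbf 1_{\mathcal B^c}\big]\nonumber\\
&\ge1-\delta H_v-(1+H_v)(d-1)\delta\nonumber\\
&\ge1-d\delta(1+H_v). \label{eq:lowerdiag}
\end{align}
By covariance, $\Phi(\sigma)$ commutes with $\pi_\lambda(g)$ for diagonal $g$. It is thus block diagonal in the weight spaces. On each such space, $\sigma$ and $H$ are scalars. Hence \eqref{eq:diag} and \eqref{eq:lowerdiag} give the operator inequality
\begin{equation}
\sigma-\Phi(\sigma)\le d\delta\,(I+H)\sigma .
\end{equation}
The right-hand side is positive semidefinite. Using \eqref{eq:energy}, we conclude that
\begin{equation}
T(\Phi(\sigma),\sigma)=\tr(\sigma-\Phi(\sigma))_+\le d\delta(m+1)=\frac{d^4(m+1)(m+2)}{12L}\le\frac{d^4m^2}{2L}.
\end{equation}
This is \eqref{eq:window}.
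\end{proof}

\subsection{Attaining Both Bounds With One Code}

\begin{lemma}\label{lem:joint}
There is a blind code with error at most $\eps$ that satisfies \eqref{eq:joint}.
\end{lemma}

\begin{proof}
Let $\eta=\eps/10$, and let $(\cE,\cD)$ be the code of Lemma~\ref{lem:total}. By \eqref{eq:qup}, there is a $q$-limited channel $\Psi$ with error at most $\eta$ and $q\le(2d^4m/\eta)^m$. The composition $\cD\circ\cE\circ\Psi\circ\cD\circ\cE$ has error at most $5\eta$.

Let $y$ and $y'$ be the labels produced by its first and second uses of $\cE$, and put $R=2\sqrt{B/\eta}$. The second use acts on a state within $3\eta$ of $\rho^{\otimes n}$. By \eqref{eq:label} and Markov's inequality,
\begin{equation}
\Pr\{b(y,y')>R/\sqrt n\}\le\frac{4B}{R^2}+\Big(\frac{4B}{R^2}+3\eta\Big)=5\eta .
\end{equation}
On this event, replace the output of the second $\cE$ by the label $y$ and a fixed quantum state. The error is then at most $10\eta=\eps$.

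For each fixed $y$, consider the modified middle map $\cE\circ\Psi\circ\cD$. It is $q$-limited and has input dimension $q_1$. By \eqref{eq:vol}, its output dimension is at most $(1+2R)^{2D}q_1$. Lemma~\ref{lem:kraus} factors it through a $(c_1,q)$-memory with $c_1\le(1+2R)^{4D}q_1^4$. We store this memory together with $y$. The total size is at most $c_1qP_n$. Since $d,m\le D$ and $D/\eps\ge2$, we have $c_1q\le(D/\eps)^{CD}$ for an absolute constant $C$.
\end{proof}

\section{Proofs of Converse Parts of Theorem~\ref{thm:main}}\label{sec:conv}

The counting argument of~\cite{HT} gives the converse for the total memory. It does not distinguish bits from qubits, so the converse for $Q$ requires a separate argument.

\subsection{Strong Converse for the Total Memory}

\begin{lemma}
The lower bound in \eqref{eq:total} holds.
\end{lemma}

\begin{proof}
Put $R=4\sqrt{D/(1-\eps)}$. Let $\rho_1,\dots,\rho_t$ be a maximal subset of $\Theta$ whose pairwise distances exceed $R/\sqrt n$. The balls of radius $R/\sqrt n$ around these points cover $\Theta$. By \eqref{eq:vol},
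\begin{equation}
P_n\le t(1+2R)^{2D}\le t\Big(\frac{81D}{1-\eps}\Big)^D. \label{eq:cover}
\end{equation}
Purify and measure all $n$ copies. Let $A_i$ be the resulting POVM element on $(\C^d)^{\otimes n}$ for the event $b(\rho_u,\rho_i)\le R/(2\sqrt n)$. These events are disjoint, so $\sum_iA_i\le I$. By \eqref{eq:est} and Markov's inequality,
\[
\tr A_i\rho_i^{\otimes n}\ge1-\frac{8D}{R^2}=\frac{1+\eps}2 .
\]
Now take a visible code with error at most $\eps$. Every memory state is bounded above by the identity. Therefore
\begin{equation}
t\,\frac{1-\eps}2\le\sum_i\tr A_i\cD(\omega_{\rho_i})\le\sum_i\tr A_i\cD(I)\le cq .
\end{equation}
Combining this with \eqref{eq:cover} proves the lemma.
\end{proof}

\subsection{A Bound for Kraus Operators of Small Rank}

Fix a spectrum $p$ as in (O). By the convergence of $\lambda/n$, there are sets $\cT_n$ of diagrams with at most $r$ rows such that
\begin{equation}
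\sum_{\lambda\in\cT_n}w_\lambda\to1,\qquad\max_{\lambda\in\cT_n}\|\lambda/n-p\|\to0,
\end{equation}
where $w_\lambda=w_\lambda(\mathrm{diag}(p))$. Let $|\lambda\rangle$ be a unit highest weight vector, and put $|\lambda,g\rangle:=\pi_\lambda(g)|\lambda\rangle$. For a nonzero operator $K:V_\lambda\to V_\mu$, define
\begin{equation}
\chi(K):=\frac{d_\lambda}{\|K\|_2^2}\int|\langle\mu,g|K|\lambda,g\rangle|^2\dg .
\end{equation}

\begin{lemma}\label{lem:rank}
Fix $q$ and an even integer $k\ge2$. As $n\to\infty$,
\begin{equation}
\chi(K)^{k+1}\le(1+o(1))\,q\,k^{-m},
\end{equation}
uniformly over $\lambda,\mu\in\cT_n$ and nonzero $K$ of rank at most $q$.
\end{lemma}

The proof adapts the usual passage from a heat kernel bound to a Faber--Krahn inequality. The rank of an operator takes the place of the volume of a support.

\begin{proof}
Normalize $\|K\|_2=1$. In the Hilbert--Schmidt space of maps $V_\lambda\to V_\mu$, consider the unit vectors $\mathsf e_g=|\mu,g\rangle\langle\lambda,g|$. Let $\mathcal W$ be the average of the projections onto them, and put $z(g)=\langle\mathsf e_g,K\rangle$. Then $\chi(K)=d_\lambda\langle K,\mathcal WK\rangle$.

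The singular value decomposition, the Cauchy--Schwarz inequality and Schur's lemma give
\begin{equation}
\int|z(g)|\dg\le\frac{\|K\|_1}{\sqrt{d_\lambda d_\mu}}\le\sqrt{\frac q{d_\lambda d_\mu}} .
\end{equation}
Furthermore, $|\langle\mathsf e_g,\mathsf e_{g'}\rangle|=A(g^{-1}g')$, where
\[
A(g):=|\langle\lambda|\lambda,g\rangle|\,|\langle\mu|\mu,g\rangle|=A(g^{-1}).
\]
Since $k$ is even, the Cauchy--Schwarz inequality shows that the convolution power $A^{*k}$ is largest at the identity. Jensen's inequality for the positive operator $\mathcal W$ now yields
\begin{equation}
\langle K,\mathcal WK\rangle^{k+1}\le\langle K,\mathcal W^{k+1}K\rangle
\le\iint|z(g)|\,A^{*k}(g^{-1}g')\,|z(g')|\dg\,\mathrm dg'
\le\frac{q\,A^{*k}(I)}{d_\lambda d_\mu}. \label{eq:return}
\end{equation}

It remains to estimate $A^{*k}(I)$. Let $\det_i(g)$ be the $i$th leading principal minor of $g$. The highest weight matrix coefficient is $\langle\lambda|\lambda,g\rangle=\prod_{i\le r}\det_i(g)^{\lambda_i-\lambda_{i+1}}$, with $\lambda_{r+1}=0$~\cite{GW}. With $p_{r+1}=0$, define
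\begin{equation}
\varphi(g):=-\sum_{i\le r}(p_i-p_{i+1})\ln|{\det}_i(g)|^2\in[0,\infty].
\end{equation}
All the coefficients $p_i-p_{i+1}$ are positive. Hence there are numbers $\theta_n\to0$ such that, for all $\lambda\in\cT_n$,
\begin{equation}
e^{-n(1+\theta_n)\varphi(g)}\le|\langle\lambda|\lambda,g\rangle|^2\le e^{-n(1-\theta_n)\varphi(g)}. \label{eq:sandwich}
\end{equation}

The function $\varphi$ is invariant on both sides under $G_0=\mathrm U(1)^r\times\mathrm U(d-r)$. It vanishes exactly on $G_0$, because $|\det_i(g)|=1$ if and only if $g$ preserves the span of $e_1,\dots,e_i$. Thus $\varphi(g^{-1}g')$ is a function of two points of the compact flag manifold $\mathrm U(d)/G_0$, and it vanishes only when they coincide.

Near the base point, use the chart $g=e^Y$, where $Y$ is anti-Hermitian and supported on $\cR$ and its transpose. Expanding the minors gives
\begin{equation}
\varphi(e^Y)=\sum_{(i,j)\in\cR}(p_i-p_j)|Y_{ij}|^2+O(\|Y\|^3).
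\end{equation}
Introduce the coordinates $y_{ij}=\sqrt{p_i-p_j}\,Y_{ij}$ on $\C^m$. The quadratic part of $\varphi(g^{-1}g')$ is positive semidefinite and vanishes when $y=y'$. It therefore depends only on $y-y'$, and so equals $\|y-y'\|^2$.

We apply Laplace's method on the flag manifold and on its $(k-1)$th power. For a constant $c_0>0$ depending on $p$ and $d$, it gives, as $t\to\infty$,
\begin{equation}
\int e^{-t\varphi}\dg\sim c_0t^{-m},\qquad
(e^{-t\varphi})^{*k}(I)\sim(c_0t^{-m})^{k-1}k^{-m}. \label{eq:laplace}
\end{equation}
For the second formula, note that the exponent has a unique zero. Its quadratic part there is $\sum_{l=0}^{k-1}\|y_l-y_{l+1}\|^2$ with $y_0=y_k=0$. In each of the $m$ complex coordinates, this is the tridiagonal form of size $k-1$ with entries $2$ and $-1$, whose determinant is $k$.

Schur's lemma gives $1/d_\lambda=\int|\langle\lambda|\lambda,g\rangle|^2\dg$. By \eqref{eq:sandwich} and \eqref{eq:laplace}, uniformly over $\cT_n$,
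\begin{equation}
d_\lambda\sim\frac{n^m}{c_0},\qquad A^{*k}(I)\le(1+o(1))(c_0n^{-m})^{k-1}k^{-m}. \label{eq:dims}
\end{equation}
Substituting these estimates in \eqref{eq:return} and multiplying by $d_\lambda^{k+1}$ proves the lemma.
\end{proof}

\subsection{Converse for the Quantum Memory}

\begin{lemma}\label{lem:qconv}
Assume (O), and let $0<\eps<\kappa$. For every even $k\ge2$,
\begin{equation}
\liminf_{n\to\infty}Q(n,\eps)\ge k^m\Big(1-\frac\eps\kappa\Big)^{k+1}. \label{eq:kform}
\end{equation}
\end{lemma}

This implies the remaining statements of Theorem~\ref{thm:main}. If $\Theta=\cS_r$, take $p_i$ proportional to $t^i$ for $i\le r$ and let $t\to0$. Then $\kappa\to1$, so \eqref{eq:kform} holds with $\kappa=1$. In either case, put $x=\eps/\kappa\le\frac12$ and choose an even $k\in[m/x,m/x+2]$. Since $1-x\ge4^{-x}$, the right-hand side of \eqref{eq:kform} is at least $(m/x)^m4^{-m-3/2}$. This is \eqref{eq:qlow}.

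\begin{proof}[Proof of Lemma~\ref{lem:qconv}]
Let $q=\liminf_nQ(n,\eps)$, which is finite by \eqref{eq:qup}. We work along a subsequence on which $Q(n,\eps)=q$.

We first extend the code to the whole orbit. By (O), $\Theta$ contains all points of the orbit near some point $\rho_0$ of the orbit. Given $\rho^{\otimes n}$ with $\rho$ anywhere in the orbit, purify, measure $\lfloor\sqrt n\rfloor$ copies, clone back to $n$ copies, and discard the purifying systems. By \eqref{eq:est}, $b(\rho_u,\rho)\to0$ in probability, uniformly in $\rho$. By \eqref{eq:clone}, the remaining state given $u$ is within $D/\sqrt n$ of $\rho^{\otimes n}$.

Choose $g$ to minimize $b(g\rho_ug^\dagger,\rho_0)$. Then $b(g\rho g^\dagger,\rho_0)\le2b(\rho_u,\rho)$, so $g\rho g^\dagger\in\Theta$ with probability tending to one. Apply $g^{\otimes n}$, run the given code, and undo the rotation. The resulting channel is $q$-limited and has error at most $\eps+o(1)$ on the whole orbit.

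Next, pass to the exact sufficient statistic at the input and at the output. We obtain collections $\mathcal K_{\lambda\mu}$ of nonzero Kraus operators $K:V_\lambda\to V_\mu$ of rank at most $q$, with
\begin{equation}
\sum_\mu\sum_{K\in\mathcal K_{\lambda\mu}}\|K\|_2^2=d_\lambda. \label{eq:tp}
\end{equation}

Let $\rho_g=g\,\mathrm{diag}(p)\,g^\dagger$. By Lemma~\ref{lem:weights}, the eigenvalues of $\sigma_\lambda(\rho_g)$ are proportional to $\prod_{\cR}(p_j/p_i)^{x_{ij}}$ for $x\in S$, with $0^0=1$. The largest eigenvalue $a_\lambda$ belongs to $|\lambda,g\rangle$, and all the others are at most $\gamma a_\lambda$. Summing geometric series gives the first of the following two bounds:
\begin{equation}
(1-\gamma)a_\lambda\ge\kappa,\qquad
\sigma_\lambda(\rho_g)\le a_\lambda\big[(1-\gamma)|\lambda,g\rangle\langle\lambda,g|+\gamma I\big]. \label{eq:gap}
\end{equation}

We test the output with the projection $\sum_{\mu\in\cT_n}|\mu,g\rangle\langle\mu,g|$. The ideal output passes with probability $\bar a:=\sum_{\lambda\in\cT_n}w_\lambda a_\lambda$. The actual output passes with probability at least $\bar a-\eps-o(1)$, and inputs outside $\cT_n$ contribute $o(1)$ to this probability. Averaging over $g$, and using \eqref{eq:gap} and Schur's lemma, we obtain
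\begin{equation}
\bar a-\eps\le\sum_{\lambda,\mu\in\cT_n}w_\lambda a_\lambda\sum_{K\in\mathcal K_{\lambda\mu}}\frac{\|K\|_2^2}{d_\lambda}\Big[(1-\gamma)\chi(K)+\gamma\frac{d_\lambda}{d_\mu}\Big]+o(1).
\end{equation}
Put $\chi_*=(qk^{-m})^{1/(k+1)}$. By Lemma~\ref{lem:rank}, \eqref{eq:dims} and \eqref{eq:tp}, the right-hand side is at most $\bar a[(1-\gamma)\chi_*+\gamma]+o(1)$. Hence
\begin{equation}
(1-\gamma)\,\bar a\,(1-\chi_*)\le\eps+o(1).
\end{equation}
By \eqref{eq:gap}, $(1-\gamma)\bar a\ge\kappa-o(1)$. It follows that $\chi_*\ge1-\eps/\kappa$, which is \eqref{eq:kform}.
\end{proof}

\section{Discussion and Future Research Directions}\label{sec:disc}

The Bures packing number at scale $n^{-1/2}$ determines the total memory of an approximate sufficient statistic for every finite-dimensional quantum family. At fixed error, all but a bounded part of this memory can be classical. Under (O), the quantum part costs $\frac12\log\frac1\eps$ qubits for each of the $2m$ real parameters of the eigenbasis.

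The following questions are not answered here.
\begin{enumerate}
\item We have not determined $Q$ for families that violate (O), such as curves of states or orbits with repeated nonzero eigenvalues. The bound \eqref{eq:qup} applies to them, but it need not be tight.
\item The constants in \eqref{eq:total} are not optimized. It would be interesting to find the additive constant for general smooth families, as~\cite{HMWY} does for orbits.
\item For $\Theta=\cS_r$, the bases of the powers in \eqref{eq:qup} and \eqref{eq:qlow} differ by a factor of order $d^4$. Also, our converse takes $n\to\infty$ before $\eps\to0$. A version for finite $n$ would show how the bounded quantum memory grows into the order $n^m$ of the exact sufficient statistic.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Petz} D.~Petz, ``Sufficient subalgebras and the relative entropy of states of a von Neumann algebra,'' \emph{Commun. Math. Phys.}, vol.~105, pp.~123--131, 1986.
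\bibitem{KI} M.~Koashi and N.~Imoto, ``Operations that do not disturb partially known quantum states,'' \emph{Phys. Rev. A}, vol.~66, 022318, 2002.
\bibitem{HT} M.~Hayashi and V.~Y.~F. Tan, ``Minimum rates of approximate sufficient statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018. arXiv:1612.02542.
\bibitem{PB} M.~Plesch and V.~Bu\v zek, ``Efficient compression of quantum information,'' \emph{Phys. Rev. A}, vol.~81, 032317, 2010.
\bibitem{YCE} Y.~Yang, G.~Chiribella, and D.~Ebler, ``Efficient quantum compression for ensembles of identically prepared mixed states,'' \emph{Phys. Rev. Lett.}, vol.~116, 080501, 2016.
\bibitem{YCH} Y.~Yang, G.~Chiribella, and M.~Hayashi, ``Optimal compression for identically prepared qubit states,'' \emph{Phys. Rev. Lett.}, vol.~117, 090502, 2016.
\bibitem{YBCH} Y.~Yang, G.~Bai, G.~Chiribella, and M.~Hayashi, ``Compression for quantum population coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018. arXiv:1701.03372.
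\bibitem{HMWY} P.~Hayden, A.~Maloney, J.~Wang, and Y.~Yang, ``Quantum minimum description of density matrices,'' arXiv:2610.06742, 2026.
\bibitem{HMWY2} P.~Hayden, A.~Maloney, J.~Wang, and Y.~Yang, ``Free entropy and quantum minimum description length,'' arXiv:2610.06741, 2026.
\bibitem{CK} D.~Chru\'sci\'nski and A.~Kossakowski, ``On partially entanglement breaking channels,'' \emph{Open Syst. Inf. Dyn.}, vol.~13, pp.~17--26, 2006.
\bibitem{Namiki} R.~Namiki, ``Schmidt-number benchmarks for continuous-variable quantum devices,'' \emph{Phys. Rev. A}, vol.~93, 052336, 2016.
\bibitem{TWZ} E.~Tang, J.~Wright, and M.~Zhandry, ``Conjugate queries can help,'' arXiv:2510.07622, 2025.
\bibitem{PSTW} A.~Pelecanos, J.~Spilecki, E.~Tang, and J.~Wright, ``Mixed state tomography reduces to pure state tomography,'' arXiv:2511.15806, 2025.
\bibitem{GW} R.~Goodman and N.~R. Wallach, \emph{Symmetry, Representations, and Invariants}. Springer, 2009.
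\bibitem{KW} M.~Keyl and R.~F. Werner, ``Estimating the spectrum of a density operator,'' \emph{Phys. Rev. A}, vol.~64, 052311, 2001.
\bibitem{GML} F.~Girardi, F.~A. Mele, and L.~Lami, ``Random purification channel made simple,'' arXiv:2511.23451, 2025.
\bibitem{Hayashi98} M.~Hayashi, ``Asymptotic estimation theory for a finite-dimensional pure state model,'' \emph{J. Phys. A}, vol.~31, pp.~4633--4655, 1998.
\bibitem{Werner} R.~F. Werner, ``Optimal cloning of pure states,'' \emph{Phys. Rev. A}, vol.~58, pp.~1827--1832, 1998.
\bibitem{FFL} E.~Feigin, G.~Fourier, and P.~Littelmann, ``PBW filtration and bases for irreducible modules in type $A_n$,'' \emph{Transform. Groups}, vol.~16, pp.~71--89, 2011.
\bibitem{AY} H.~Araki and S.~Yamagami, ``An inequality for Hilbert--Schmidt norm,'' \emph{Commun. Math. Phys.}, vol.~81, pp.~89--96, 1981.
\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math., vol.~1834. Springer, 2004.
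\end{thebibliography}

\end{document}
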